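\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\eit}{e^{it\Delta}}

\begin{document}

\title[Pointwise convergence and change of weight]{Pointwise convergence of Schr\"odinger solutions by a change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Guth, Li and Zhang that $\eit f\to f$ almost everywhere when $f\in H^s(\ZR^n)$ and $s>\frac{n+1}{2(n+2)}$, including its version for fractal measures. The proof applies H\"older's inequality, $l^2$ decoupling, and then the case of equality in H\"older's inequality. It needs no wave packets, pigeonholing or refined Strichartz estimates. The linear and multilinear refined Strichartz estimates are recovered afterwards.
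\end{abstract}

\maketitle

\section{Introduction}

Consider the free Schr\"odinger equation
\begin{equation}
iu_t-\Delta u=0 \quad\text{on } \ZR^n\times\ZR,\qquad u(\cdot,0)=f,
\end{equation}
and write its solution as
\begin{equation}\label{sol}
\eit f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\widehat f(\xi)\,d\xi .
\end{equation}

Carleson \cite{C} asked how large $s$ must be for $\eit f$ to return to $f$ almost everywhere as $t\to0$, for all $f\in H^s(\ZR^n)$. On the line the answer is $s\geq 1/4$ \cite{C,DK}. For $n\geq2$, Lee \cite{L} and Bourgain \cite{B13} showed that $s>\frac12-\frac1{4n}$ suffices, and Bourgain \cite{B16} showed that $s\geq\frac{n}{2(n+1)}$ is necessary. Convergence above the latter exponent is due to Du, Guth and Li \cite{DGL} for $n=2$ and to Du and Zhang \cite{DZ} for $n\geq3$. The endpoint for $n\geq 3$ has been announced in \cite{O}.

This article gives a simpler proof of the following theorem of Du, Guth, Li and Zhang, which came between \cite{DGL} and \cite{DZ}.

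\begin{theorem}[\cite{DGLZ}]\label{thm-ae}
If $n\geq3$, $s>\frac{n+1}{2(n+2)}$ and $f\in H^s(\ZR^n)$, then $\eit f(x)\to f(x)$ as $t\to0$ for almost every $x$.
\end{theorem}

Their full result concerns the size of the set where convergence fails, a question that goes back to Sj\"ogren and Sj\"olin \cite{SS}. Let $\al_n(s)$ be the supremum, over $f\in H^s(\ZR^n)$, of the Hausdorff dimension of this set. The next bound improved that of Luc\`a and Rogers \cite{LR}.

\begin{theorem}[\cite{DGLZ}]\label{thm-dim}
If $n\geq3$ and $\frac{n+1}{2(n+2)}<s<\frac n4$, then
$$
\al_n(s)\leq n+1-\Big(2+\frac2{n+1}\Big)s .
$$
\end{theorem}

\begin{remark}\label{rem-def}
As usual, pointwise values are defined by inserting $e^{-a|\xi|^2}$ in \eqref{sol} and letting $a\downarrow0$, and $f(x)$ is the value at $t=0$. Points $x$ where one of these limits does not exist are counted as points of divergence.
\end{remark}

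Both theorems come from a maximal estimate for fractal measures.

\begin{definition}
For $0<\al\leq n$, an $\al$-dimensional measure is a probability measure $\mu$ on the unit ball of $\ZR^n$ with $\mu(B(x,\rho))\leq C_\mu\rho^\al$ for every ball $B(x,\rho)$.
\end{definition}

We write $A\lesssim B$ for $A\leq CB$, and $A\lessapprox B$ when $A\leq C_\e R^\e B$ for each $\e>0$. Constants may depend on $n,s,\al$ and $C_\mu$.

\begin{theorem}\label{thm-max}
If $\mu$ is $\al$-dimensional and $s>\frac{\al+1}{2(n+2)}+\frac{n-\al}2$, then
$$
\big\|\sup_{t\in\ZR}|\eit f|\big\|_{L^2(d\mu)}\lesssim\|f\|_{H^s(\ZR^n)} .
$$
\end{theorem}

This in turn reduces to a single frequency scale. Put $\mu_R(E)=R^\al\mu(E/R)$. Then $\mu_R$ lives on $B^n(0,R)$, and $\mu_R(B(x,\rho))\leq C_\mu\rho^\al$.

\begin{theorem}\label{thm-R}
If $\mu$ is $\al$-dimensional, $R\geq1$, and $\widehat f$ is supported in the annulus $\{1/4\leq|\xi|\leq1/2\}$, then
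$$
\big\|\sup_{t\in\ZR}|\eit f|\big\|_{L^2(d\mu_R)}\lessapprox R^{\frac{\al+1}{2(n+2)}}\|f\|_2 .
$$
\end{theorem}

These are Theorems 1.6 and 1.7 of \cite{DGLZ}, with the supremum extended to all times. Our proof works for every $n\geq1$.

We know of three earlier routes to these results, and each starts from the Bourgain--Demeter decoupling theorem \cite{BD}. The proof in \cite{DGLZ} passes through a refined Strichartz estimate. It uses wave packets, eight dyadically pigeonholed parameters, an incidence count and Lee's time localization \cite{L}. The second route is the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW}, which is again proved by pigeonholing wave packets. With further pigeonholing, Demeter \cite{D} deduced the refined Strichartz estimates from it, and Carbery, Iliopoulou and Wang \cite{CIW} deduced a weighted $L^2$ estimate (see also \cite{CLPY}). The third route \cite{DZ} gives the sharp exponent, which we do not reprove. It adds a broad--narrow analysis and multilinear restriction.

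We also use decoupling, in its original form, and the proof of the theorems above needs nothing else beyond textbook facts. We show that the weighted estimate of \cite{CIW} can serve as its own induction hypothesis. Apply H\"older's inequality to $\int|F|^2w$ on small cubes, decouple, and turn each resulting $L^p$ norm back into a weighted $L^2$ norm. Each frequency piece of $F$ then has a new weight, obtained essentially by moving the mass of $w^{(n+2)/2}$ around inside the small cubes. The estimate measures a weight only through its mass on large tubes, so the new weights are as good as the old one. Nothing has to be made uniform or counted.

The scheme of decoupling, rescaling and inducting comes from \cite{DGL}, and the use of a large constant scale $K$ comes from \cite{BG,DZ}. Writing an $L^p$ norm as a weighted $L^2$ norm is classical, and \cite{CIW} does so to draw consequences from the finished estimate. What we have not found in the literature is its use inside the induction (Lemma \ref{lem-change}).

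Section \ref{sec-tubes} sets up tubes and rescaling. Section \ref{sec-weight} states the weighted estimate and derives the theorems above. The weighted estimate is proved in Subsection \ref{sec-proof}. The rest of Section \ref{sec-change}, which is not needed for convergence, recovers the linear and multilinear refined Strichartz estimates of \cite{DGLZ}.

\section{Tubes and parabolic rescaling}\label{sec-tubes}

Throughout,
$$
p=\frac{2(n+2)}n,\qquad r=\frac{n+2}2,\qquad\text{so that}\qquad \frac2p+\frac1r=1,\qquad (p-2)r=p .
$$
For $R\geq1$ and a nonempty Borel set $\Om\subset[-1,1]^n$, let
$$
\cn_R(\Om)=\big\{(\xi,\eta)\in\Om\times\ZR:\ \big|\eta-|\xi|^2\big|\leq R^{-1}\big\},
$$
and let $\ZT_R(\Om)$ consist of all translates of the tubes
$$
\big\{(x,t):\ |x+2t\xi|\leq R^{1/2},\ |t|\leq R\big\},\qquad \xi\in\Om .
$$
A weight is a nonnegative measurable function $w$ on $\ZR^{n+1}$. Each tube has volume $\sim R^r$, and we put
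\begin{equation}\label{M}
M_{R,\Om}(w):=\sup_{T\in\ZT_R(\Om)}\Big(\frac1{|T|}\int_Tw^r\Big)^{1/r}
\sim R^{-1}\sup_{T\in\ZT_R(\Om)}\|w\|_{L^r(T)} .
\end{equation}

Let $K\leq R^{1/2}$, and suppose that $\Om$ lies in the cube $c+[-1/K,1/K]^n$. Set
$$
\Om'=K(\Om-c),\qquad (x',t')=L(x,t)=\Big(\frac{x+2tc}K,\frac t{K^2}\Big),
$$
and write $\xi=c+\xi'/K$ and $\eta=|c|^2+2c\cdot\xi'/K+\eta'/K^2$. Then
\begin{gather*}
x\cdot\xi+t\eta=x\cdot c+t|c|^2+x'\cdot\xi'+t'\eta',\\
\eta'-|\xi'|^2=K^2(\eta-|\xi|^2),\qquad x'+2t'\xi'=K^{-1}(x+2t\xi).
\end{gather*}
By the first two identities, if $F$ has Fourier support in $\cn_R(\Om)$, then
\begin{equation}\label{resc-F}
|F|=|G\circ L|\quad\text{for some $G$ with Fourier support in }\cn_{R/K^2}(\Om').
\end{equation}
By the third, $L$ maps $\ZT_R(\Om)$ onto $\ZT_{R/K^2}(\Om')$. Hence
\begin{equation}\label{resc-w}
M_{R/K^2,\Om'}(w\circ L^{-1})=M_{R,\Om}(w).
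\end{equation}

\section{Weighted $L^2$ estimate and proof of Theorem \ref{thm-R}}\label{sec-weight}

The following is the paraboloid case of \cite[Theorem 1.2]{CIW}, stated for a neighborhood of the surface. We prove it directly in Subsection \ref{sec-proof}.

\begin{theorem}[Weighted $L^2$ estimate in dimension $n+1$]\label{thm-W}
If $F\in L^2(\ZR^{n+1})$ has Fourier support in $\cn_R(\Om)$, then for every weight $w$,
\begin{equation}\label{W}
\int|F|^2w\lessapprox M_{R,\Om}(w)\int|F|^2 .
\end{equation}
\end{theorem}

The two sides are equal when $w=1$. They are also comparable when $\Om=[-1,1]^n$, $\widehat F$ is the indicator of $\cn_R(\Om)$, and $w$ is the indicator of a small fixed ball at the origin: both are then $\sim R^{-2}$. This standard example shows that $r$ cannot be lowered.

\begin{proof}[Proof of Theorem \ref{thm-R}]
Take a Schwartz function $\psi$ on $\ZR^n$ with $|\psi|\geq1$ on the unit ball and $\widehat\psi$ supported in $B^n(0,1/2)$. Let
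$$
F(x,t)=\psi(x/R)\,\eit f(x).
$$
The frequencies of $F$ have the form $(\xi+\zeta,|\xi|^2)$ with $|\xi|\leq\frac12$ and $|\zeta|\leq\frac1{2R}$, so they lie in $\cn_R(\Om)$ for $\Om=[-1,1]^n$. Moreover,
\begin{equation}\label{LS}
\int_{\ZR^{n+1}}|F|^2\lesssim R\|f\|_2^2 .
\end{equation}
This is the classical local smoothing estimate \cite{S,V}, whose proof we recall. After splitting $\widehat f$ into $2n$ pieces, we may assume by symmetry that $\xi_1\gtrsim1$ on its support. There the map $\xi\mapsto(\xi_2,\dots,\xi_n,|\xi|^2)$ is injective with Jacobian $\sim1$. So Plancherel's theorem gives $\int|\eit f|^2\,dx_2\cdots dx_n\,dt\lesssim\|f\|_2^2$ for each $x_1$. Integrating against $(1+|x_1|/R)^{-2}$ gives \eqref{LS}.

By continuity in $t$ and monotone convergence, it suffices to treat the supremum over a finite set of times, with bounds independent of that set. Choose a Borel function $t(x)$ attaining this supremum, and let $\nu$ be the image of $\mu_R$ under $x\mapsto(x,t(x))$. Unit balls have $\nu$-measure $\lesssim1$. The projection to $\ZR^n$ of a tube $T\in\ZT_R(\Om)$ is covered by $O(R^{1/2})$ balls of radius $R^{1/2}$, so
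$$
\nu(T)\lesssim R^{(\al+1)/2}.
$$

Fix an even Schwartz function $\chi$ with $\widehat\chi=1$ on $\cn_1(\Om)$. Then $F=F*\chi$, and $|F|^2\lesssim|F|^2*|\chi|$ by Cauchy--Schwarz. The weight $w=|\chi|*\nu$ satisfies $w\lesssim1$, and therefore
$$
\int_Tw^r\lesssim\int_Tw\leq\|\chi\|_1\sup_z\nu(T+z)\lesssim R^{(\al+1)/2}.
$$
Thus $M_{R,\Om}(w)\lesssim R^{\frac{\al+1}{n+2}-1}$ by \eqref{M}. Theorem \ref{thm-W} and \eqref{LS} now give
$$
\int|e^{it(x)\Delta}f(x)|^2\,d\mu_R(x)\leq\int|F|^2\,d\nu\lesssim\int|F|^2w\lessapprox R^{\frac{\al+1}{n+2}}\|f\|_2^2 ,
$$
which is the required bound.
\end{proof}

The remaining deductions are standard.

\begin{proof}[Proof of Theorems \ref{thm-max}, \ref{thm-dim} and \ref{thm-ae}]
Let $\widehat{f_0}$ be the restriction of $\widehat f$ to $|\xi|\leq1$, and for $j\geq1$ let $\widehat{f_j}$ be its restriction to $2^{j-1}<|\xi|\leq2^j$. Put
$$
S_j(x)=\sup_{t\in\ZR}|\eit f_j(x)|,\qquad S=\sum_{j\geq0}S_j .
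$$
By Cauchy--Schwarz, $S_0\lesssim\|f\|_2$. For $j\geq1$, Theorem \ref{thm-R} applied to $f_j(\cdot/R)$ with $R=2^{j+1}$ gives
$$
\|S_j\|_{L^2(d\mu)}\lessapprox R^{\frac{\al+1}{2(n+2)}+\frac{n-\al}2}\|f_j\|_2 .
$$
Summing in $j$, under the hypotheses of Theorem \ref{thm-max} we obtain
\begin{equation}\label{S}
\|S\|_{L^2(d\mu)}\lesssim\|f\|_{H^s}.
\end{equation}

Suppose that $S(x)<\infty$. Then $u(t)=\sum_j\eit f_j(x)$ converges uniformly in $t$, so $u$ is continuous and $|u|\leq S(x)$. Let $P_a$ be the Poisson kernel on $\ZR$. Since $\widehat{P_a}(|\xi|^2)=e^{-a|\xi|^2}$, the regularized integral of Remark \ref{rem-def} equals $P_a*u(t)$, which tends to $u(t)$. Hence $\eit f(x)=u(t)$ for every $t$, and $x$ is a point of convergence. In particular, \eqref{S} implies Theorem \ref{thm-max}.

The divergence set therefore lies in the Borel set $\{S=\infty\}$. By \eqref{S} and translation invariance, this set is null for every translate of every $\al$-dimensional measure. By Frostman's lemma its dimension is at most $\al$. The condition on $s$ in Theorem \ref{thm-max} is equivalent to
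$$
\al>n+1-\Big(2+\frac2{n+1}\Big)s ,
$$
and the right side lies in $(0,n)$ when $\frac{n+1}{2(n+2)}<s<\frac n4$. This proves Theorem \ref{thm-dim}. Taking $\al=n$ and normalized Lebesgue measure on the unit ball proves Theorem \ref{thm-ae}.
\end{proof}

\section{Change of weight and refined Strichartz estimates}\label{sec-change}

\subsection{Proof of Theorem \ref{thm-W}}\label{sec-proof}

For an integer $K\geq1$, partition $[-1,1]^n$ into cubes $\tau$ of side $2/K$. No implicit constant below depends on $K$.

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{thm-BD}
Suppose that each $G_\tau\in L^2(\ZR^{n+1})$ has Fourier support within distance $2K^{-2}$ of $\{(\xi,|\xi|^2):\xi\in\tau\}$. Then for every $\e>0$,
$$
\Big\|\sum_\tau G_\tau\Big\|_p^2\leq C_\e K^\e\sum_\tau\|G_\tau\|_p^2 .
$$
\end{theorem}

The supports here may overlap slightly. Sorting the $\tau$ into $O(1)$ families of separated cubes reduces this to the usual statement with disjoint supports.

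Tile $\ZR^{n+1}$ by cubes $B=b+[0,K^2)^{n+1}$. Fix a Schwartz function $\phi$ with $|\phi|\geq1$ on $[0,1]^{n+1}$ and $\widehat\phi$ supported in the unit ball, and put $\phi_B(z)=\phi((z-b)/K^2)$. Then $\sum_B|\phi_B|^2\lesssim1$. We may assume that $M_{R,\Om}(w)<\infty$. H\"older's inequality on each cube gives
\begin{equation}\label{Holder}
\int|F|^2w\leq\sum_B\|w\|_{L^r(B)}\|\phi_BF\|_p^2 .
\end{equation}
Write $F=\sum_\tau F_\tau$, where $\widehat{F_\tau}$ is the restriction of $\widehat F$ to $\tau\times\ZR$, and discard those $\tau$ with $F_\tau=0$.

\begin{lemma}[Change of weight]\label{lem-change}
If $R\geq K^4$, there are weights $w_\tau$ such that
$$
\int|F|^2w\leq C_\e K^\e\sum_\tau\int|F_\tau|^2w_\tau
\qquad\text{and}\qquad
M_{R,\Om}(w_\tau)\lesssim M_{R,\Om}(w).
$$
\end{lemma}

\begin{proof}
Let $h_{\tau,B}=\big(|\phi_BF_\tau|/\|\phi_BF_\tau\|_p\big)^{p-2}$, with $0/0=0$. Then
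$$
\int h_{\tau,B}^r\leq1,\qquad \|\phi_BF_\tau\|_p^2=\int|\phi_BF_\tau|^2h_{\tau,B}.
$$
Define
$$
w_\tau=\sum_B\|w\|_{L^r(B)}\,h_{\tau,B}\,|\phi_B|^2 .
$$
Since $K^{-2}+R^{-1}\leq2K^{-2}$, Theorem \ref{thm-BD} applies to $G_\tau=\phi_BF_\tau$ for each $B$. Inserting it in \eqref{Holder} proves the first assertion:
$$
\int|F|^2w\leq C_\e K^\e\sum_\tau\sum_B\|w\|_{L^r(B)}\|\phi_BF_\tau\|_p^2
=C_\e K^\e\sum_\tau\int|F_\tau|^2w_\tau .
$$

For the second, H\"older's inequality in $B$ and $\sum_B|\phi_B|^2\lesssim1$ give
$$
w_\tau^r\lesssim\sum_B\Big(\int_Bw^r\Big)h_{\tau,B}^r\,|\phi_B|^2 .
$$
Integrate over a tube $T\in\ZT_R(\Om)$. By $\int h_{\tau,B}^r\leq1$ and the decay of $\phi$,
$$
\int_Tw_\tau^r\lesssim\sum_B\sup_T|\phi_B|^2\int_Bw^r
\lesssim\sum_{j\geq0}2^{-j(n+2)}\int_{\{z:\ {\rm dist}(z,T)\leq2^jK^2\}}w^r .
$$
Because $K^2\leq R^{1/2}$, the last region is covered by $O(2^{j(n+1)})$ translates of $T$. So the sum is $\lesssim|T|\,M_{R,\Om}(w)^r$.
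\end{proof}

Let $A(R)$ be the least constant such that
$$
\int|F|^2w\leq A(R)\,M_{R,\Om}(w)\int|F|^2
$$
for all $\Om$, $F$ and $w$ as in Theorem \ref{thm-W}. We first note the crude bound $A(R)\lesssim R$. Indeed, take $K=1$ in \eqref{Holder}. A unit cube is covered by $O(1)$ tubes, so $\|w\|_{L^r(B)}\lesssim R\,M_{R,\Om}(w)$. By Bernstein's inequality, $\sum_B\|\phi_BF\|_p^2\lesssim\sum_B\|\phi_BF\|_2^2\lesssim\|F\|_2^2$.

Now let $R\geq K^4$. Apply \eqref{resc-F} and \eqref{resc-w} to $F_\tau$, $w_\tau$ and $\Om\cap\tau$. The Jacobian of $L$ appears on both sides and cancels, leaving
$$
\int|F_\tau|^2w_\tau\leq A(R/K^2)\,M_{R,\Om\cap\tau}(w_\tau)\int|F_\tau|^2 .
$$
We have $M_{R,\Om\cap\tau}\leq M_{R,\Om}$ and $\sum_\tau\|F_\tau\|_2^2=\|F\|_2^2$. So Lemma \ref{lem-change} yields
$$
A(R)\leq C'_\e K^\e A(R/K^2)\qquad\text{for }R\geq K^4,
$$
with $C'_\e$ independent of $K$. Fix $K\geq2$ so large that $C'_\e\leq K^\e$. Then
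$$
R^{-\e}A(R)\leq(R/K^2)^{-\e}A(R/K^2).
$$
Repeat this until the scale drops below $K^4$, and use the crude bound there. We get $A(R)\lesssim K^4R^\e$, where $K$ depends only on $\e$ and $n$. This proves Theorem \ref{thm-W}, and with it all the theorems of the introduction. \qed

\subsection{Linear refined Strichartz estimate}

From now on, a cube means a lattice cube of side $R^{1/2}$ contained in $B^{n+1}(0,R)$.

\begin{lemma}\label{lem-cubes}
Let $\widehat f$ be supported in $\Om\subset B^n(0,1)$. Let $Y$ be a union of $N$ cubes $Q$ on which the norms $\|\eit f\|_{L^p(Q)}$ are comparable. If no tube of $\ZT_R(\Om)$ meets more than $\la$ of these cubes, then
$$
\|\eit f\|_{L^p(Y)}\lessapprox(\la/N)^{\frac1{n+2}}\|f\|_2 .
$$
\end{lemma}

\begin{proof}
Let $F=\psi(t/R)\eit f$, where now $\psi$ is a Schwartz function on $\ZR$ with $|\psi|\geq1$ on $[-1,1]$ and $\widehat\psi$ supported in $[-1,1]$. Then $F$ has Fourier support in $\cn_R(\Om)$, and $\|F\|_2^2\sim R\|f\|_2^2$. Put $w=\big(|\eit f|/\|\eit f\|_{L^p(Q)}\big)^{p-2}$ on each $Q\subset Y$, and $w=0$ elsewhere. Then $\int_Tw^r\leq\la$ for every $T\in\ZT_R(\Om)$, so Theorem \ref{thm-W} gives
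$$
N^{1/r}\|\eit f\|_{L^p(Y)}^2\sim\sum_Q\|\eit f\|_{L^p(Q)}^2\leq\int|F|^2w\lessapprox\la^{1/r}\|f\|_2^2 .
$$
Since $2r=n+2$, this is the claim.
\end{proof}

Suppose that every horizontal layer of the lattice that contains a cube of $Y$ contains $\sim\sigma$ of them. There are $\sim N/\sigma$ such layers, and a tube meets $O(1)$ cubes in each. So we may take $\la\sim N/\sigma$, and we obtain \cite[Theorem 3.1]{DGLZ}:
$$
\|\eit f\|_{L^p(Y)}\lessapprox\sigma^{-\frac1{n+2}}\|f\|_2 .
$$

\subsection{Multilinear refined Strichartz estimate}

\begin{definition}
Fix $c>0$ and $2\leq k\leq n+1$. We call $k$ families of lines or tubes in $\ZR^{n+1}$ transverse if $|v_1\wedge\dots\wedge v_k|\geq c$ whenever $v_i$ is the unit direction of a member of the $i$-th family. Constants below may depend on $c$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{DGLZ}}]\label{thm-k}
For $1\leq i\leq k$, let $\widehat{f_i}$ be supported in $\Om_i\subset B^n(0,1)$, and assume that the families $\ZT_R(\Om_i)$ are transverse. Let $Y$ be a union of $N$ cubes $Q$ such that, for each $i$, the norms $\|\eit f_i\|_{L^p(Q)}$ are comparable. Then
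$$
\Big\|\prod_{i=1}^k|\eit f_i|^{1/k}\Big\|_{L^p(Y)}\lessapprox N^{-\frac{k-1}{k(n+2)}}\prod_{i=1}^k\|f_i\|_2^{1/k}.
$$
\end{theorem}

As in \cite{DGLZ}, the additional input is the multilinear Kakeya inequality. As in \cite{D}, it is applied only once.

\begin{theorem}[Bennett--Carbery--Tao \cite{BCT}; see also \cite{G}]\label{thm-MK}
Let $\mathcal L_1,\dots,\mathcal L_k$ be finite transverse families of lines, and let $1_l$ be the indicator of the $1$-neighborhood of the line $l$. For every ball $U$ of radius $\rho\geq1$,
$$
\int_U\prod_{i=1}^k\Big(\sum_{l\in\mathcal L_i}1_l\Big)^{\frac1{k-1}}\leq C_\e\rho^\e\prod_{i=1}^k(\#\mathcal L_i)^{\frac1{k-1}} .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-k}]
For each $i$ separately, label the cubes of $Y$ as follows. Select a tube of $\ZT_R(\Om_i)$ that meets as many unlabeled cubes as possible, and give each of those cubes that number as its label $m_i(Q)$. Repeat until every cube has a label. The labels lie in $[1,N]$, and $N\lesssim R^{(n+1)/2}$. So there are dyadic numbers $\la_1,\dots,\la_k$ for which
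$$
\cq=\{Q:\ \la_i/2<m_i(Q)\leq\la_i\ \text{ for all } i\}
$$
has $\gtrapprox N$ members.

Just before the first cube of $\cq$ received its $i$-th label, all of $\cq$ was unlabeled, and the best tube met at most $\la_i$ unlabeled cubes. Hence no tube of $\ZT_R(\Om_i)$ meets more than $\la_i$ cubes of $\cq$. Apply Lemma \ref{lem-cubes} to $\cq$. Since all cubes of $Y$ contribute comparably,
\begin{equation}\label{each}
\|\eit f_i\|_{L^p(Y)}\lessapprox(\la_i/N)^{\frac1{n+2}}\|f_i\|_2 .
\end{equation}

On the other hand, at most $2N/\la_i$ of the selected tubes assigned a label $m_i>\la_i/2$. Every cube of $\cq$ meets one of them, and so lies within $CR^{1/2}$ of its axis. After dilating by $(CR^{1/2})^{-1}$, Theorem \ref{thm-MK} gives
$$
N\lessapprox\#\cq\lessapprox\prod_{i=1}^k(N/\la_i)^{\frac1{k-1}},
\qquad\text{that is,}\qquad
\prod_{i=1}^k\frac{\la_i}N\lessapprox N^{-(k-1)} .
$$
The theorem follows from H\"older's inequality and the geometric mean of the bounds \eqref{each}.
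\end{proof}

\end{document}
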